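\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\X{\mathsf{X}}
\def\h{\mathsf{h}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\HS{\mathrm{HS}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Universality of eigenvector ergodization]{Universality of gradual eigenvector ergodization in coupled non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
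We consider $D$ independent $N\times N$ matrices with i.i.d.\ complex entries, joined by a deterministic coupling of Hilbert--Schmidt norm of order $\sqrt N$. At this strength an eigenvector is neither confined to one block nor equidistributed. For two Ginibre blocks and scalar coupling, Disertori and Fyodorov found the limiting law of the block weights at the spectral origin. They conjectured that it extends to the bulk, to general couplings, and to entries with four Gaussian moments. We prove the three extensions together, for every $D$ and with no condition on the values of the third and fourth moments. Two qualifications are needed: at the point $\sqrt N\zeta$ the coupling strength is multiplied by $1-|\zeta|^2$, and the coupling must not be concentrated on a few singular values. We also obtain the limit of the whole local eigenvalue process, jointly with the weights. It is given by the zeros of a Gaussian determinant built on the hard-edge Bessel process, and the law of the weights is an explicit sum over spanning trees.
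\end{abstract}

\section{Introduction}
We study the unit right eigenvectors ${\bf v}$ of the $DN\times DN$ matrix
\begin{equation}\label{model}
X=\diag(G_1,\dots,G_D)+C,\qquad {\bf v}=({\bf v}_1,\dots,{\bf v}_D),\quad {\bf v}_j\in\C^N,
\end{equation}
for fixed $D\ge1$ and $N\to\infty$. It models $D$ dissipative chaotic systems interacting through $C$. We make two assumptions.
\begin{itemize}
\item[(A)] The $N\times N$ matrices $G_j$ are independent. Each has i.i.d.\ entries, whose law does not depend on $N$, has finite moments of all orders, and satisfies $\E g=\E g^2=0$ and $\E|g|^2=1$.
\item[(B)] The matrix $C$ is deterministic. Its $N\times N$ blocks satisfy $C_{jj}=0$ and $N^{-1}\|C_{jk}\|_{\HS}^2\to\rho_{jk}<\infty$. Moreover $\|C\|\le N^{1/2-\delta}$ for some $\delta>0$.
\end{itemize}
The weights $p_j=\|{\bf v}_j\|^2$ form a point $p$ of the simplex $\mathbb S=\{p_j\ge0,\ \sum p_j=1\}$. For $C=0$ this point is a vertex, and the coupling moves it into the interior. Let $z_a$ be the eigenvalues of $X$ and $p(a)$ the weights of their eigenvectors, with an arbitrary choice at a multiple eigenvalue. For $\zeta_N\to\zeta$ with $|\zeta|<1$, our object is the point process
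\[
\Pi_N=\sum_{a=1}^{DN}\delta_{(z_a-\sqrt N\zeta_N,\;p(a))}\qquad\text{on }\C\times\mathbb S .
\]

Disertori and Fyodorov \cite{DF} computed the limiting intensity of $\Pi_N$ at the point $z=0$ for $D=2$, Ginibre blocks, and $C_{12},C_{21}$ multiples of the identity. They conjectured that their formula persists in the bulk, for i.i.d.\ entries with four matching moments, and for general couplings measured by the Hilbert--Schmidt norm. They also asked for the eigenvalue correlations in this regime.

The limit of $\Pi_N$ is described by matrices indexed by $\{1,\dots,D\}\times\mathbb N$. Throughout, $E_j$ is the projection on the $j$th block, and complex Gaussian variables are centered and circular. The \emph{hard-edge sequence} $t_1>t_2>\cdots$ is the limit in law of the singular values of $(\sqrt NG)^{-1}$, where $G$ is a complex Ginibre matrix. Equivalently, the points $4t_a^{-2}$ form the Bessel process of parameter $0$ \cite{For}. Let $t$ be the diagonal matrix with an independent hard-edge sequence in each block. Given $\varrho_{jk}\ge0$ with $\varrho_{jj}=0$, let $B_0,B_1$ have independent complex Gaussian entries, independent of $t$. In the block $(j,k)$ their variances are $\varrho_{jk}$ and $\delta_{jk}$ respectively. Put $B=B_0-wB_1$ and
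\begin{equation}\label{pencil}
f(w)=\det(1+tB):=\sum_{I\text{ finite}}\Big(\prod_{a\in I}t_a\Big)\det B_{II},\qquad h(w)_{ab}=\frac{\partial f(w)}{\partial B_{ba}} .
\end{equation}
Formally $h=f\cdot(t^{-1}+B)^{-1}$. We show below that $f$ is entire, that its zeros are simple, and that $h\ne0$ at these zeros. Let $\Pi^\varrho$ be the process of pairs $(w,p)$ with
\[
f(w)=0,\qquad p_j=\|E_jh(w)\|_{\HS}^2/\|h(w)\|_{\HS}^2 .
\]

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B)}, let $\zeta_N\to\zeta$ with $|\zeta|<1$, and put
\[
\varrho_{jk}=(1-|\zeta|^2)\,\rho_{jk}.
\]
\begin{itemize}
\item[(i)] $\Pi_N$ converges in law to $\Pi^\varrho$ in the vague topology.
\item[(ii)] There is a probability measure $\mu_\varrho$ on $\mathbb S$, depending only on $\varrho$, such that for all $\varphi\in C_c(\C\times\mathbb S)$
\[
\lim_{N\to\infty}\E\,\Pi_N(\varphi)=\E\,\Pi^\varrho(\varphi)=\frac D\pi\int\varphi(w,p)\,d^2w\,\mu_\varrho(dp).
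\]
\item[(iii)] Suppose that the directed graph $\{(j,k):\rho_{jk}>0\}$ is strongly connected. Then $\mu_\varrho$ has the following density with respect to $dp_1\cdots dp_{D-1}$:
\begin{multline}\label{density}
P_\varrho(p)=\frac1{D\prod_jp_j^2}\oint_{|x_j|=1}\exp\Big[\sum_{j\ne k}\varrho_{jk}\Big(\frac{x_j}{x_k}-\frac{p_k}{p_j}\Big)\Big]\Big(\sum_jp_jx_j\Big)\\
\times\sum_{\mathcal T}\prod_{\{j,k\}\in\mathcal T}\big(\varrho_{jk}x_jp_k+\varrho_{kj}x_kp_j\big)\prod_j\frac{dx_j}{2\pi i\,x_j^2}.
\end{multline}
Here $\mathcal T$ runs over the spanning trees of the complete graph on $\{1,\dots,D\}$.
\end{itemize}
\end{theorem}

For two blocks the contour integral reduces to the modified Bessel functions $I_0$ and $I_1$.

\begin{corollary}\label{two}
Let $D=2$ and $\rho_{12},\rho_{21}>0$. Put $\rho=(1-|\zeta|^2)\sqrt{\rho_{12}\rho_{21}}$ and $\gamma=\sqrt{\rho_{12}/\rho_{21}}$. The limiting density of $p_1=1-p_2$ is
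\begin{equation}\label{twoblock}
\frac{\rho}{p_1p_2}\,e^{-\rho S}\Big[I_1(2\rho)+\frac S2I_0(2\rho)\Big],\qquad S=\frac1\gamma\frac{p_1}{p_2}+\gamma\frac{p_2}{p_1}.
\end{equation}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{two}]
Write $a=\varrho_{12}=\rho\gamma$ and $b=\varrho_{21}=\rho/\gamma$. The polynomial factor in \eqref{density} is $p_1p_2(ax_1^2+bx_2^2+\rho Sx_1x_2)$. The coefficients of $1$, $x_2/x_1$ and $x_1/x_2$ in $e^{ax_1/x_2+bx_2/x_1}$ are $I_0(2\rho)$, $\gamma^{-1}I_1(2\rho)$ and $\gamma I_1(2\rho)$. Extracting the coefficient of $x_1x_2$ gives \eqref{twoblock}.
\end{proof}

\begin{remark}[Dependence on the spectral point]
At $\zeta=0$, \eqref{twoblock} is the formula of \cite{DF}. Elsewhere it keeps its form, but the coupling is weakened by the factor $1-|\zeta|^2$. For $\gamma=1$, the two peaks of the density merge at $\rho\approx0.583$ \cite{DF}. Thus, if $\rho_{12}=\rho_{21}$ exceeds this value, the density has one peak in an inner disc of the spectrum and two peaks in the surrounding annulus.
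\end{remark}

\begin{remark}[The bound on $\|C\|$]
The theorem fails for $\delta=0$. Take two Ginibre blocks, $\zeta=0$ and $C_{21}=0$. Compare $C_{12}={\bf 1}_N$ with $C_{12}=\sqrt Ne_1e_1^*$, which has the same Hilbert--Schmidt norm. Eigenvalues of $G_1$ have $p_2=0$. An eigenvalue $z$ of $G_2$, with unit eigenvector $u$, has $p_1/p_2=\|(G_1-z)^{-1}C_{12}u\|^2$. For the first coupling this ratio has a limit law on $(0,\infty)$, by Proposition \ref{hard} below. By unitary invariance, the second coupling multiplies it in law by the independent factor $N|u_1|^2$, which is asymptotically exponential. So the two limits differ.
\end{remark}

\begin{remark}[Scope]
Intensities converge after integration against a test function, since under (A) they need not have densities. Part (i) determines the joint limit law of all eigenvalues near $\sqrt N\zeta$, but we evaluate only its one-point function explicitly. Real entries and the spectral edge are not treated.
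\end{remark}

\paragraph{\textit{Discussion of the results.}}
Apart from \cite{DF}, the closest work is that of Han \cite{Han} on periodic non-Hermitian Gaussian block band matrices. There the number of blocks grows, and the critical crossover is found throughout the bulk. The factor $1-|\zeta|^2$ already appears in that model. Both papers rest on Gaussian Kac--Rice formulas (see also \cite{Fyo}). For coupled Wigner matrices, Stone, Yang and Yin \cite{SYY} treat general entries on either side of the critical window. We know of no earlier result for non-Gaussian non-Hermitian blocks inside the window. For $D=1$, part (i) gives another proof of convergence to the Ginibre process, due to Maltsev and Osman \cite{MO}; see \cite{DYYY} for eigenvectors in that case. A determinant of the form \eqref{pencil} with one block, defined through its principal minors, appears in Vianna's work on ratios of random matrices \cite{Via}.

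The proof uses neither Dyson Brownian motion nor a comparison of four moments. Its main step is a loop equation at the scale of single eigenvalues. This equation shows that the coupling and the shift of the spectral parameter both act like independent Gaussian perturbations. Loop equations have been used to characterize local statistics on the line by Bourgade and Huang \cite{BH}. We recover small singular values from a random compression of the inverse, in the spirit of \cite{TV10} and \cite{OV}. We also use the distance method of \cite{RV}, an argument of Domar \cite{Dom} on subharmonic functions, and a block version of the spherical ensemble \cite{Kri}.

\medskip
\paragraph{\textbf{Organization of this paper.}}
Section \ref{s2} replaces the deterministic perturbations by Gaussian ones at finite $N$. Section \ref{s3} takes the limit and proves Theorem \ref{main}. The a priori estimates are proved in the Appendix.

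\section{Gaussian representation at finite $N$}\label{s2}

\subsection{Strategy and a priori estimates}
We may assume $\delta\le1/4$. Write $\zeta$ for $\zeta_N$ and set
\[
\X=N^{-1/2}\diag(G_1,\dots,G_D),\qquad \Lambda=N^{-1/2}C,\qquad Y=\X-\zeta,\qquad \varkappa=\sqrt{1-|\zeta|^2}.
\]
Thus $\|\Lambda\|_{\HS}=O(1)$ and $\|\Lambda\|\le N^{-\delta}$. Let $\Gamma^{\rm o}$ and $\Gamma^{\rm d}$ have independent complex Gaussian entries, independent of $\X$. In the block $(j,k)$ their variances are $N^{-2}\|\Lambda_{jk}\|_{\HS}^2$ and $N^{-2}\varkappa^{-2}\delta_{jk}$ respectively. Take finitely many pairs $(\alpha_l,w_l)$, with $\alpha_l\in\{0,1\}$ and $w_l$ in a fixed disc. For $0\le\theta\le\pi/2$ define
\[
A_l=\alpha_l\Lambda-\frac{w_l}{\sqrt N},\qquad \Gamma_l=\alpha_l\Gamma^{\rm o}-w_l\Gamma^{\rm d},\qquad Y_l=Y+\cos\theta\,A_l+\sin\theta\,\Gamma_l,\qquad R_l=Y_l^{-1}.
\]
Our observables are
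\begin{equation}\label{obs}
\ell_l=\log|\det Y_l|^2-2\Re d_l,\qquad \tau_{l,j,m}=N^{-2m}\tr E_j(R_lR_l^*)^m\quad(m\ge1),
\end{equation}
where
\[
d_l=D\sqrt N\,\bar\zeta w_l\cos\theta-\tfrac12\alpha_l\bar\zeta^2\cos^2\theta\,\tr\Lambda^2 .
\]
We put $\tau_l=\sum_j\tau_{l,j,1}$, with $\tau_l=\infty$ if $Y_l$ is singular.

\begin{theorem}\label{replace}
Let $F$ be a smooth function of finitely many variables \eqref{obs}, bounded together with its derivatives. Set $F=0$ when some $Y_l$ is singular. There is $c>0$ such that, for large $N$,
\[
\big|\E F|_{\theta=0}-\E F|_{\theta=\pi/2}\big|\le N^{-c}.
\]
The estimate is uniform in the $w_l$, and in $F$ given bounds on $F$ and its derivatives.
\end{theorem}

To prove this we differentiate in $\theta$ and integrate by parts in the entries of $\X$. The test matrix in the integration by parts contains a resolvent taken outside the spectrum. For a fixed index $i$ it is
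\[
\cO=(1-\zeta_i\X^*)^{-1}=1+\zeta_i\cN,\qquad \cN=\X^*\cO,\qquad \zeta_i=\zeta+w_i\cos\theta/\sqrt N .
\]
Write $\partial_{xy}$ and $\bar\partial_{xy}$ for the derivatives in $\X_{xy}$ and $\overline{\X}_{xy}$. Then
\begin{equation}\label{dO}
\partial_{xy}\cN=0,\qquad \bar\partial_{xy}\cN=\cO e_ye_x^*\cO .
\end{equation}

An event is \emph{negligible} if its probability is $O(N^{-K})$ for every $K$. We write $a\prec b$ if $\{|a|>N^\xi b\}$ is negligible for every $\xi>0$. Constants $c,C$ may change from line to line. Put
\[
\h_l=(Y_l^*Y_l+N^{-2})^{-1/2},\qquad \tilde\h_l=(Y_lY_l^*+N^{-2})^{-1/2}.
\]

\begin{proposition}\label{apriori}
The following hold uniformly in $\theta$, in deterministic unit vectors $\bp$, and in deterministic matrices $A$.
\begin{itemize}
\item[(a)] $\bp^*\h_l\bp+\bp^*\tilde\h_l\bp\prec1$.
\item[(b)] $\|\X\|+\|\cO\|\prec1$, \ $e_x^*\cN\bp\prec N^{-1/2}$, \ and \ $e_x^*\cN A\h_lA^*\cN^*e_x\prec N^{-1}\|A\|_{\HS}^2$.
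\item[(c)] $\E|\tr E_j\cN|^2\prec1$, with $\cO$ cut off as described below.
\item[(d)] For every $\epsilon>0$ there is $c>0$ with $\P(\tau_l>N^\epsilon)\le N^{-c}$. If $Y_l=Y$ and $\epsilon<1/10$, this probability is $\prec N^{-\epsilon}$.
\item[(e)] $\log|\det(Y+\Lambda)|^2-DN(|\zeta|^2-1)\prec1$.
\end{itemize}
Parts {\rm(a)} and {\rm(b)} remain true if the signs of some entries in one row and the corresponding column of $\X$ are changed. They also hold uniformly when, in addition, one entry is multiplied by a number in $[-1,1]$.
\end{proposition}

We multiply $\cO$ by a smooth function of $\|\cO\|_{\HS}/N$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. This changes $\cO$ and its derivatives only on a negligible event. All variables integrated below then have polynomially bounded moments, so negligible events can be ignored in expectations.

\subsection{Implementation of the strategy}
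In this subsection $\epsilon>0$ is small. The function $F$ is real and smooth, is $O(N^\epsilon)$ together with its derivatives, and vanishes unless all $\tau_l\le N^\epsilon$. We write $a\preceq b$, or $a=O_\preceq(b)$, if $a\prec N^{C\epsilon}b$ on the support of $F$. Here $C$ does not depend on $\epsilon$.

A \emph{word} of length $n\ge1$ is a product $W=N^{1-n}R^{(1)}E^{(1)}R^{(2)}\cdots R^{(n)}$. Each $R^{(m)}$ is some $R_l$ or $R_l^*$, and each $E^{(m)}$ is a block projection or the identity. On the support of $F$ we have $R_l=\h_l^{1/2}U\tilde\h_l^{1/2}$ with $\|U\|\le2N^\epsilon$. Also $\|\h_l\|,\|\tilde\h_l\|\le N$.

Fix a deterministic $A$ with $\|A\|_{\HS}=O(1)$, and define
\[
a_x=N^{-1/2}+\|Ae_x\|+\|A^*e_x\|+\|\Lambda e_x\|+\|\Lambda^*e_x\|.
\]
Then $\sum a_x^2\le C$ and $\sum a_x\le C\sqrt N$. For deterministic $\bp,\bq$ of norm at most $1$, Proposition \ref{apriori} gives
\begin{equation}\label{words}
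\bp^*W\bq\preceq1,\qquad e_x^*\cN AW\bq\preceq N^{-1/2},\qquad e_x^*\cO AW\bq\preceq a_x .
\end{equation}
In the last two bounds, and whenever $W$ follows $A$, the first letter of $W$ is unstarred.

A \emph{monomial} is a derivative of $F$ times a bounded number of factors $N^{-1}\tr E_jW$, $\bp^*W\bq$ and $e_x^*\cO e_y$. A \emph{marked monomial} has in addition one factor $e_x^*\cN AW\bq$. The deterministic vectors at the two ends of these factors are called \emph{test vectors}. By \eqref{words}, monomials are $\preceq1$ and marked monomials are $\preceq N^{-1/2}$.

Differentiating a word in a rank-one direction splits it into two words with the correct normalization. Hence both classes are closed, up to finite sums, under differentiation of $Y_l$ or $Y_l^*$ in a direction $\bp\bq^*$. By \eqref{dO}, the same holds for derivatives in $\X_{xy}$ and $\overline\X_{xy}$, with one exception. A marked monomial may produce unmarked ones with the test vector $A^*e_x$. So all such derivatives of a marked monomial are $\preceq a_x$.

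A monomial, marked or not, is \emph{odd at the site $s$} if every test vector equals $e_s$ or is orthogonal to it, and $e_s$ occurs an odd number of times.

\begin{lemma}\label{site}
{\rm(a)} If $\Psi$ is odd at $s$, then $\E\Psi\preceq a_s$. If $\Psi$ is also marked, then $\E\Psi\preceq N^{-1/2}a_s$.

{\rm(b)} If $\Psi$ is a monomial without test vectors and $x,x'$ lie in the same block, then $\E\,\Psi(W_{xx}-W_{x'x'})\preceq N^{-\delta}$.
\end{lemma}

\begin{proof}
(a) Let $U=1-2e_se_s^*$. Conjugating $\X,\Gamma^{\rm o},\Gamma^{\rm d},\Lambda$ and $A$ by $U$ turns $\Psi$ into $-\Psi$. We bound the effect of each conjugation on $\E\Psi$. The laws of $\Gamma^{\rm o},\Gamma^{\rm d}$ do not change.

In $\X$, fewer than $2N$ entries change sign, and their first two moments are preserved. Replace them one at a time and expand to third order. The total error is $\preceq N^{-1/2}$. In the marked case it is $\preceq N^{-3/2}\sum_x(a_s+a_x)\le CN^{-1/2}a_s$.

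Next, $U\Lambda U-\Lambda=-2e_se_s^*\Lambda-2\Lambda e_se_s^*$ is a sum of two rank-one matrices of norm at most $2a_s$. Proposition \ref{apriori} applies along the segment from $\Lambda$ to $U\Lambda U$. The error is therefore $\preceq a_s$, or $\preceq N^{-1/2}a_s$ in the marked case.

Finally $UAU-A=-2e_se_s^*A-2UAe_se_s^*$. This changes the marked factor by $O_\preceq(N^{-1/2}a_s)$, because $e_x^*\cN\bp\prec N^{-1/2}$.

(b) Conjugate by the transposition of $x$ and $x'$. The laws of $\X,\Gamma^{\rm o},\Gamma^{\rm d}$ are invariant. The matrix $\Lambda$ changes by a matrix of rank at most two and norm $O(N^{-\delta})$, and we interpolate as above.
\end{proof}

Let $\partial_{l,xy}$ and $\bar\partial_{l,xy}$ be the derivatives in $(Y_l)_{xy}$ and its conjugate. For the fixed index $i$, define
\[
T_{yx}=\partial_{i,xy}F,\qquad (K_l^j)_{y'y}=\frac1N\sum_{x\in\text{block }j}\bar\partial_{l,xy}T_{y'x},\qquad \mathcal H_l^{jk}=\frac1N\tr E_kK_l^j .
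\]
Direct differentiation of \eqref{obs} gives the following structure.
\begin{itemize}
\item We have $T=F_{\ell_i}R_i+T'$, where $F_{\ell_i}=\partial F/\partial\ell_i$. The matrix $T'$ is a sum of words of length at least $3$, beginning and ending with $R_i$, each multiplied by a derivative of $F$.
\item $K_l^j$ is a sum of words of length at least $2$, beginning with $R_i$ and ending with $R_l^*$. Each is multiplied by a monomial without test vectors.
\end{itemize}
For the second point, note that $\bar\partial_{l,xy}$ acts either on a coefficient or on a letter $R_l^*$. In the first case it produces the $(x,y)$ entry of a word ending with $R_l^*$. In the second it cuts the word after that letter, and the sum over $x$ turns the remaining piece into a trace.

\begin{proposition}[Loop equation]\label{loop}
Let $A=\alpha\Lambda-w/\sqrt N$ with $\alpha\in\{0,1\}$ and $w$ bounded. Put $\sigma_l^{jk}=\alpha\alpha_l\|\Lambda_{jk}\|_{\HS}^2+\delta_{jk}w\bar w_l\varkappa^{-2}$. Then
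\[
\E\tr AT=-\big(\bar\zeta\tr A+\alpha_i\bar\zeta^2\cos\theta\,\tr\Lambda A\big)\E F_{\ell_i}+\cos\theta\sum_{l,j,k}\sigma_l^{jk}\,\E\mathcal H_l^{jk}+O_\preceq(N^{-\delta}).
\]
\end{proposition}

\begin{proof}
In the first three steps $A$ is any deterministic matrix with $\|A\|_{\HS}=O(1)$. Put $\beta=1-\zeta_i\bar\zeta$ and
\begin{equation}\label{P}
\cP=Y^*\cO=-\bar\zeta+\beta\cN,\qquad\text{so that}\qquad \zeta_i\cP=\beta\cO-1 .
\end{equation}

\emph{Step 1: integration by parts.} Let $\Xi=\cP AT$. Sums over $x\sim y$ run over pairs in the same block. We claim that
\begin{equation}\label{ibp}
\E\tr\X\Xi=\frac1N\sum_{x\sim y}\E\,\bar\partial_{xy}\Xi_{yx}+O_\preceq(N^{-1/2}).
\end{equation}
Expand $\E\,\X_{xy}\Xi_{yx}$ in cumulants of $\X_{xy}$. Since $\E\X_{xy}^2=0$, the second cumulants give the displayed sum. The fourth-order remainders total $\preceq N^{-2}\sum_{x,y}(a_x+a_y)\le CN^{-1/2}$.

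The third cumulants give $O(N^{-3/2})$ times expectations of second derivatives of $\Xi_{yx}$. The pairs $x=y$ contribute $O_\preceq(N^{-1})$. For $x\ne y$, each term of a second derivative contains $e_x$ three times and $e_y$ three times. There are two cases.
\begin{itemize}
\item The term is a marked monomial. It is then odd at $x$, so its expectation is $\preceq N^{-1/2}a_x$.
\item The term is unmarked, and one of the six vectors is replaced by its image under $A^*$, say $e_y$ by $A^*e_y$. Split $A^*e_y$ into its component along $e_x$ and the rest. Lemma \ref{site}(a) at the site $x$ bounds the expectation by $|A_{yx}|+a_xa_y$. The case of $A^*e_x$ is symmetric.
\end{itemize}
These bounds sum to $O(N)$ over $x,y$. This proves \eqref{ibp}.

\emph{Step 2: cancellation.} Insert $\X=Y_i+\zeta_i-\alpha_i\cos\theta\,\Lambda-\sin\theta\,\Gamma_i$ in $\tr\X\Xi=\tr T\X\cP A$. Gaussian integration by parts and \eqref{words} give
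\begin{equation}\label{gauss}
\E\tr\Gamma_i\cP AT\preceq N^{-2}\sum_{x,y}a_y\le CN^{-1/2}.
\end{equation}
By \eqref{P}, the left side of \eqref{ibp} is therefore
\[
\E\big[\tr TY_i\cP A+\beta\tr\cO AT-\tr AT-\alpha_i\cos\theta\,\tr\cP AT\Lambda\big]+O_\preceq(N^{-1/2}).
\]
By \eqref{dO}, the sum on the right side of \eqref{ibp} equals
\[
\beta\sum_j\E\Big[\frac{\tr E_j\cO}N\,\tr E_j\cO AT\Big]+\sum_{l,j}\E\tr K_l^jY^*\cO E_jA .
\]
We have $\tr E_j\cO AT\preceq\sqrt N$. So Proposition \ref{apriori}(c) allows us to replace $N^{-1}\tr E_j\cO$ by $1$, and the terms $\beta\tr\cO AT$ cancel.

In the last sum write $Y^*=Y_l^*-\cos\theta\,A_l^*-\sin\theta\,\Gamma_l^*$. The factor $Y_l^*$ removes the last letter of each word in $K_l^j$ and leaves a factor $N^{-1}$. Its contribution is $\preceq N^{-1}\sum a_x\le CN^{-1/2}$. The contribution of $\Gamma_l^*$ is bounded as in \eqref{gauss}. Thus
\begin{equation}\label{KY}
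\E\tr K_l^jY^*\cO E_jA=-\cos\theta\,\E\tr K_l^jA_l^*\cO E_jA+O_\preceq(N^{-1/2}).
\end{equation}
Finally $T'Y_i$ has trace norm $\preceq1$, since $\|R_l\|_{\HS}\preceq N$. Hence $\tr TY_i\cP A=F_{\ell_i}\tr\cP A+O_\preceq(\|A\|)$. Altogether
\begin{multline}\label{master}
\E\tr AT=\E[F_{\ell_i}\tr\cP A]-\alpha_i\cos\theta\,\E\tr\cP AT\Lambda\\
+\cos\theta\sum_{l,j}\E\tr K_l^jA_l^*\cO E_jA+O_\preceq(N^{-1/2}+\|A\|).
\end{multline}

\emph{Step 3: a first consequence.} By \eqref{words}, the second and third terms in \eqref{master} are $\preceq\sum a_x^2\le C$. In particular \eqref{KY} is $\preceq1$. Also $\tr\cN A\prec N^{-1/2}\sum_x\|Ae_x\|\le C$. By homogeneity, every deterministic $A'$ satisfies
\begin{equation}\label{crude}
\E\tr A'T=-\bar\zeta\tr A'\;\E F_{\ell_i}+O_\preceq(\|A'\|_{\HS}).
\end{equation}

\emph{Step 4: evaluation.} Now let $A=\alpha\Lambda-w/\sqrt N$, so $\|A\|=O(N^{-\delta})$. Since $\cN$ is block diagonal, $\tr\cN A=-wN^{-1/2}\tr\cN$. By Proposition \ref{apriori}(c), the first term of \eqref{master} is $-\bar\zeta\tr A\,\E F_{\ell_i}+O_\preceq(N^{-1/2})$.

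The vectors $\Lambda e_x$ and $\Lambda^*e_x$ are orthogonal to $e_x$. Applying Lemma \ref{site}(a) to each diagonal entry gives
\begin{equation}\label{odd}
\E\tr\cN AT\Lambda\preceq N^{-1/2},\qquad \E\tr\cN E_jAK_l^j\Lambda^*\preceq N^{-1/2}.
\end{equation}
Use the first bound together with \eqref{crude} for $A'=\Lambda A$, which has $\|A'\|_{\HS}=O(N^{-\delta})$. This gives
\[
\E\tr\cP AT\Lambda=\bar\zeta^2\tr(\Lambda A)\,\E F_{\ell_i}+O_\preceq(N^{-\delta}).
\]

For the third term of \eqref{master}, write $A_l^*=\alpha_l\Lambda^*-\bar w_l/\sqrt N$. In the part with $\Lambda^*$, the second bound in \eqref{odd} replaces $\cO$ by $1$. In the scalar part use $\beta\cO=1+\zeta_iY^*\cO$. Since \eqref{KY} is $\preceq1$ and $\beta=\varkappa^2+O(N^{-1/2})$, this replaces $\cO$ by $\varkappa^{-2}$. Therefore
\[
\E\tr K_l^jA_l^*\cO E_jA=\E\tr K_l^jA''+O_\preceq(N^{-1/2}),\qquad A''=\Big(\alpha_l\Lambda^*-\frac{\bar w_l}{\varkappa^2\sqrt N}\Big)E_jA .
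\]
The matrix $A''$ has bounded trace norm, and $\|A''\|_{\HS}=O(N^{-\delta})$. By Lemma \ref{site}(a), its off-diagonal entries contribute $\preceq\sum_xa_x\|A''e_x\|\le CN^{-\delta}$. By Lemma \ref{site}(b), its diagonal entries contribute $\sum_k\tr(E_kA'')\,\E\mathcal H_l^{jk}+O_\preceq(N^{-\delta})$. Since $\tr E_kA''=\sigma_l^{jk}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{replace}]
Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. By Proposition \ref{apriori}(d), we may multiply $F$ by $\prod_l\chi(\tau_l/N^\epsilon)$. Writing $T_i$ for $T$, we then have
\[
\frac{d}{d\theta}\E F=2\Re\sum_i\E\Big[-\sin\theta\,\tr A_iT_i+\cos\theta\,\tr\Gamma_iT_i-\frac{d\,d_i}{d\theta}F_{\ell_i}\Big].
\]
Gaussian integration by parts gives $\E\tr\Gamma_iT_i=\sin\theta\sum_{l,j,k}\sigma_l^{jk}\E\mathcal H_l^{jk}$, with $\sigma_l^{jk}$ computed for $A=A_i$. This cancels the corresponding sum from Proposition \ref{loop}. The terms with $\E F_{\ell_i}$ cancel by the definition of $d_i$. So the derivative is $O(N^{-\delta+C\epsilon})$, and we take $\epsilon$ small.
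\end{proof}

\section{Large-$N$ asymptotics}\label{s3}

\subsection{The small singular values of one block}
At $\theta=\pi/2$ the perturbations are invariant under left and right multiplication by block-diagonal unitaries. The law of the observables then depends on $\X$ only through the singular values of the blocks of $Y$.

\begin{proposition}\label{hard}
Let $D=1$, and let $t^N$ be the decreasing sequence of singular values of $(NY)^{-1}$, completed by zeros. Then $t^N/\varkappa$ converges in law in $\ell^2$ to the hard-edge sequence.
\end{proposition}

\begin{proof}
Write $R=Y^{-1}$, $\tau=\|t^N\|^2$, $\chi=\chi(\tau/N^\epsilon)$ and $\cO=(1-\zeta\X^*)^{-1}$. Fix $k$. Let $P,Q$ be independent $N\times k$ matrices with i.i.d.\ complex Gaussian entries of variance $1/N$, and put $Z=P^*RQ$. We first show that the graph of $Z/\varkappa$ becomes uniformly distributed on the Grassmannian of $k$-planes in $\C^{2k}$.

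Let $\phi$ be a smooth real function on the Grassmannian, viewed as a function of $Z$. Its derivatives in $Z$ are bounded. Fix $\Theta\in\C^{k\times k}$ and set $T=\chi\,\E_{P,Q}[\phi\,P\Theta Q^*]$. Integration by parts in $P$ and $Q$ gives
\[
N^2T=\chi\,\E_{P,Q}\big[(\Theta\cdot\partial_Z\phi)R+RQ\,\Theta'P^*R\big].
\]
Here $\Theta\cdot\partial_Z=\sum_{a,b}\Theta_{ab}\,\partial/\partial Z_{ab}$, and $\Theta'$ is a $k\times k$ matrix of second derivatives of $\phi$.

Apply \eqref{words} with $A=N^{-1/2}$. It shows that $(\cO T)_{yx}$ and its derivatives in $\X_{xy},\overline\X_{xy}$ are $\preceq N^{-2}$. The cumulant expansion, with the third-order terms bounded in absolute value, gives
\[
N\,\E\tr\X\cO T=\sum_{x,y}\E\,\bar\partial_{xy}(\cO T)_{yx}+O_\preceq(N^{-1/2}).
\]
Write $\X=Y+\zeta$ on the left. The term $\zeta N\tr\cO T$ cancels, up to $O_\preceq(N^{-1/2})$, the term $\zeta\tr\cO\,\tr\cO T$ produced by differentiating $\cO$. Since $\|RQ\|\preceq\sqrt N$, what remains on the left is
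\[
N\,\E\tr TY\cO=\E[\chi\,\Theta\cdot\partial_Z\phi]+O_\preceq(N^{-1/2}).
\]
What remains on the right is the expected derivative of $\chi\phi$ when $Y^*$ alone moves in the direction $\cO P\Theta Q^*$.

In this direction $Z^*$ has derivative $-(Q^*R^*\cO P)\Theta Z^*$. We have $\varkappa^2R^*\cO=R^*+\zeta\cO$ and $Q^*\cO P\prec N^{-1/2}$. So this derivative is $-\varkappa^{-2}Z^*\Theta Z^*+O_\preceq(N^{-1/2})$.

The derivative of $\tau$ is $-N^{-2}\tr Q^*R^*RR^*\cO P\Theta$. Its mean modulus over $P,Q$ is $\prec\tau^{3/2}$. Hence the derivative of $\chi$ contributes $\prec N^{\epsilon/2}\,\P(\tau\ge N^\epsilon/2)\prec N^{-\epsilon/2}$, by Proposition \ref{apriori}(d).

Taking real parts, we conclude that $\E\,\mathcal V\phi\to0$, where $\mathcal V$ is the vector field
\[
\dot Z=\Theta+\varkappa^{-2}Z\Theta^*Z .
\]
On the graph of $Z/\varkappa$, this field is the action of $\varkappa^{-1}\left(\begin{smallmatrix}0&-\Theta^*\\ \Theta&0\end{smallmatrix}\right)$. These matrices generate $\mathfrak{su}(2k)$. Every limit law on the compact Grassmannian is thus $SU(2k)$-invariant, hence uniform. So for every $k$, the matrix $Z/\varkappa$ has a limit law that depends neither on $\zeta$ nor on the distribution of the entries.

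Next we recover $t=t^N$ from $Z$. Given $t$, we have $Z\overset{d}{=}\sum_at_ag_ag_a'^*$ with independent standard complex Gaussian vectors $g_a,g_a'\in\C^k$. Let $Z_{>n}$ be the part of the sum with $a>n$. Since $t_{n+1}^2\le\|t\|^2/n$, Wick's formula gives
\[
\E\big(k^{-2}\|Z\|_{\HS}^2-\|t\|^2\big)^2\le\frac Ck\|t\|^4,\qquad k^{-4}\,\E\tr(Z_{>n}Z_{>n}^*)^2\le C\Big(\frac1n+\frac1k\Big)\|t\|^4 .
\]
For fixed $n$ and large $k$, the vectors $g_a/\sqrt k$ with $a\le n$ are almost orthonormal, and so are the $g_a'/\sqrt k$. Thus, as $k\to\infty$, the Hilbert--Schmidt norm and the singular values of $Z/k$ approximate $\|t\|$ and the $t_a$. The error is $o(\|t\|)$ in probability, uniformly in $t$.

It follows that $\|t^N\|$ is tight. It also follows that $\varkappa^{-1}(\|t^N\|,t^N_1,\dots,t_n^N)$ has the same limit in law as for a Ginibre matrix $G$ at $\zeta=0$. In that case delete $n$ rows of $G$ to get $G'$. Interlacing and the mean of the inverse Wishart matrix give
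\[
\E\sum_{a>n}(t_a^N)^2\le N^{-1}\,\E\tr(G'G'^*)^{-1}\le1/n .
\]
So in the Ginibre case the hard-edge limit holds in $\ell^2$. Joint convergence of the norm and the coordinates implies convergence in $\ell^2$, which proves the general case.
\end{proof}

\subsection{The limiting determinant}

\begin{lemma}\label{entire}
Let $t\in\ell^2$ be deterministic, and let the entries of $B_0,B_1$ have arbitrary variances depending only on the block. The series \eqref{pencil} converge in $L^2$, locally uniformly in $w$, with $h$ measured in the Hilbert--Schmidt norm. The limits are entire and depend continuously, in the same sense, on $t$ and the variances. For $w$ and the variances in bounded sets there is $b$ such that
\begin{equation}\label{L2}
\E\big(|f(w)|^2+\|h(w)\|_{\HS}^2\big)\le\int_0^\infty e^{-x}\prod_a(1+bxt_a^2)\,dx .
\end{equation}
\end{lemma}

\begin{lemma}\label{simple}
For the variances defining $\Pi^\varrho$, we have $0\le\E[\log|f(w)|\mid t]<\infty$ for every $w$. Almost surely, all zeros of $f$ are simple and $h\neq0$ at each of them.
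\end{lemma}

\begin{proof}[Proof of Lemma \ref{entire}]
Products over different sets of entries of $B$ are orthogonal. Let $b_0\ge1$ bound the variances of these entries, and let $e_m$ be the $m$th elementary symmetric function of the $t_a^2$. The terms with $|I|=m$ contribute at most $(m+1)!\,b_0^me_m$ to the left side of \eqref{L2}. The right side equals $\sum_mm!\,b^me_m$, so \eqref{L2} holds with $b=2b_0$.

For every $b$ the integral is bounded on compact subsets of $\ell^2$. Indeed, all but a bounded number of the factors have product at most $e^{x/2}$. Taking $b=4b_0$ shows that the sum over $m$ converges geometrically, uniformly on such sets. Each term is continuous in $t$ and the variances. The mean value inequality turns these bounds into locally uniform ones in $w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{simple}]
Condition on $t$. If $B$ is replaced by $\lambda B$, then $\log|f(w)|$ is subharmonic in $\lambda$ and vanishes at $\lambda=0$. Its law is the same for all $|\lambda|=1$. With \eqref{L2} this gives the first claim. In particular $f(0)\ne0$ almost surely.

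Enumerate the indices, and let $f^{(n)}$ be $f$ with $t_1,\dots,t_n$ set to zero. By Lemma \ref{entire}, $f^{(n)}\to1$ locally uniformly in probability. So it suffices to work in a fixed punctured disc, on the event that $f^{(n)}$ has no zero there.

This event does not involve the variables $\lambda_a=(B_1)_{aa}$, $a\le n$, which have a joint density. Condition on all other variables. Then $f$ is affine in each $\lambda_a$, and $\partial f/\partial\lambda_a=-wh_{aa}$. The coefficient of $\lambda_1\cdots\lambda_n$ is $(-w)^nt_1\cdots t_nf^{(n)}(w)\ne0$.

A nonzero polynomial that is affine in each variable has no repeated factor. Hence, for each $w$, the set $\{f=0,\nabla_\lambda f=0\}$ has complex codimension at least two in $\C^n$. The union of these sets over $w$ is Lebesgue null, so almost surely $h\ne0$ at every zero. The rest of $\{(w,\lambda):f=0\}$ is a complex manifold of dimension $n$. Multiple zeros are the critical points of its projection to $\lambda$, and Sard's theorem finishes the proof.
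\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Put $Y(w)=Y+\Lambda-w/\sqrt N$ and
\[
f_N(w)=e^{-D\sqrt N\bar\zeta w+\frac12\bar\zeta^2\tr\Lambda^2}\,\frac{\det Y(w)}{\det Y},\qquad h_N(w)=\frac{f_N(w)}{N\varkappa}\,Y(w)^{-1}.
\]
Both are entire when $Y$ is invertible, which has probability tending to one. The zeros of $f_N$ are the points $z_a-\sqrt N\zeta$. At a simple zero $h_N$ has rank one, and its range is spanned by the eigenvector. So $p_j(a)=\|E_jh_N\|_{\HS}^2/\|h_N\|_{\HS}^2$ there.

\emph{Finite-dimensional distributions.} Take $\alpha_0=w_0=0$, and $\alpha_l=1$ for $l\ge1$. At $\theta=0$,
\[
|f_N(w_l)|^2=e^{\ell_l-\ell_0},\qquad \|E_jh_N(w_l)\|_{\HS}^2=\varkappa^{-2}e^{\ell_l-\ell_0}\tau_{l,j,1}.
\]
At $\theta=\pi/2$, pass to the singular bases of the blocks of $Y$. The same expressions then become $|f(w_l)|^2$ and $\|E_jh(w_l)\|_{\HS}^2$ for the determinant \eqref{pencil}. In it, $t$ is replaced by $t^N/\varkappa$, where $t^N$ lists the singular values of the blocks of $(NY)^{-1}$. The variances of $B_0$ are $\varkappa^2\|\Lambda_{jk}\|_{\HS}^2\to\varrho_{jk}$. Theorem \ref{replace}, Proposition \ref{hard} and Lemmas \ref{entire}--\ref{simple} now give convergence of the finite-dimensional distributions of $(|f_N|,\|E_1h_N\|_{\HS},\dots,\|E_Dh_N\|_{\HS})$.

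\emph{Tightness.} Fix a radius $r$. The function $u_N=\log(|f_N|^2+\|h_N\|_{\HS}^2)$ is subharmonic. Writing $s_a=(t_a^N)^2$, consider the event
\[
\mathcal E=\Big\{\sum_as_a\le L,\quad \sum_as_a\big(1-\tfrac{s_a}{2L}\big)^{2n}\le\epsilon_0\Big\}.
\]
Both sums are linear combinations of the $\tau_{0,j,m}$. For each $\epsilon_0>0$, Proposition \ref{hard} shows that $\liminf_N\P(\mathcal E)$ is as close to $1$ as we wish for suitable $L$ and $n$.

Take a smooth cutoff that equals $1$ on $\mathcal E$ and is supported where the two sums are at most $2L$ and $2\epsilon_0$. On its support, at most $4n$ of the $s_a$ exceed $L/2n$, and the others sum to at most $4\epsilon_0$. For $\epsilon_0$ small in terms of $r$, the bound \eqref{L2} is uniform there. Apply Theorem \ref{replace} to this cutoff times a smooth step function of $u_N(w)-x$. Markov's inequality at $\theta=\pi/2$ gives
\[
\P\big(\mathcal E,\ u_N(w)>x\big)\le Ce^{-x}+CN^{-c},\qquad |w|\le r+1,\quad x>0 .
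\]

Let $m_k$ be the area of $\{|w|\le r+1:u_N(w)>2^k\}$. The last bound shows that on $\mathcal E$
\begin{equation}\label{domar}
2\sum_{k_0\le k\le3\log N}\sqrt{m_k}<1,
\end{equation}
outside an event whose probability is small when $k_0$ and $N$ are large. We now use Domar's argument \cite{Dom}. If $u_N(w)\ge2^{k+1}$, the mean value inequality shows that $u_N>2^{k+2}$ somewhere within distance $2\sqrt{m_k}$ of $w$. Under \eqref{domar}, a point of $\{|w|\le r\}$ with $u_N\ge2^{k_0+1}$ would therefore lead to a point of $\{|w|\le r+1\}$ with $u_N>N^2$. This is impossible on $\mathcal E\cap\{\|\X\|\le N\}$, where trivially $u_N\le CN\log N$.

Thus $f_N$ and $h_N$ are locally bounded in probability. By Cauchy's estimates, $f_N$ and the functions $\|E_jh_N\|_{\HS}$ are tight for locally uniform convergence. In any subsequential limit, the modulus of the first function and the $D$ norms have the joint law of $|f|$ and the $\|E_jh\|_{\HS}$. Hurwitz's theorem and Lemma \ref{simple} give the convergence of the zeros and their weights. \qed

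\subsection{Proof of Theorem \ref{main}(ii) and (iii)}
Replacing $\zeta_N$ by $\zeta_N+w/\sqrt N$ in part (i) shows that $\Pi^\varrho$ is stationary in $w$. Write $\lambda$ for its density of points. We first compute the intensity of $\Pi^\varrho$, and then prove that the expectations converge.

\emph{An exactly solvable approximation.} Let $V,V'$ be independent $DN\times DN$ matrices with independent complex Gaussian entries. In the block $(j,k)$ the variance is $S_{jk}=\delta_{jk}+\varrho_{jk}/N$. Consider the $DN$ zeros of $\det(V-wV'/\sqrt N)$, with the weights of their null vectors. In the singular bases of the diagonal blocks of $V$, this determinant is a multiple of one of the form \eqref{pencil}. By Proposition \ref{hard} and Lemmas \ref{entire}--\ref{simple}, the process converges in law to $\Pi^\varrho$.

The law of $(V,V')$ is invariant under $SU(2)$. This group rotates the Riemann sphere of $w/\sqrt N$ and preserves the null vectors. So the intensity is $(1+|w|^2/N)^{-2}d^2w\,J_N(dp)$, where $J_N$ has mass $D/\pi$. Fatou's lemma gives $\lambda\le D/\pi$.

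To find $J_N$, apply the Kac--Rice formula \cite{AW} to the equation $(V-wV'/\sqrt N){\bf v}=0$ at $w=0$. Put $s_j=\sum_kS_{jk}p_k$. Then $J_N$ is the image under ${\bf v}\mapsto p$ of
\[
\prod_j(\pi s_j)^{-N}\;\E\Big[\big|\det(V+N^{-1/2}V'{\bf v}{\bf v}^*)\big|^2\ \Big|\ V{\bf v}=0\Big]\,d{\rm vol}({\bf v}).
\]
Here $d{\rm vol}$ is the Fubini--Study volume on projective space. Its image is
\[
\pi^{DN-1}\,((N-1)!)^{-D}\prod_jp_j^{N-1}\,dp .
\]

Under the conditioning, the rows of the matrix in the determinant are independent and centered. With $\mathcal S_j=\sum_kS_{jk}E_k$, the adjoint of a row in block $j$ has covariance
\[
\Sigma_j=\mathcal S_j-s_j^{-1}\mathcal S_j{\bf v}{\bf v}^*\mathcal S_j+N^{-1}s_j{\bf v}{\bf v}^* .
\]
Expanding the two determinants shows that the expectation is $(N!)^D$ times the coefficient of $\prod_jx_j^N$ in $\det\sum_jx_j\Sigma_j$.

On the orthogonal complement of ${\bf v}_k$ in block $k$, the matrix $\sum x_j\Sigma_j$ acts as the scalar $y_k=\sum_jx_jS_{jk}$. On the span of the ${\bf v}_k$ we have
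\[
\Big({\bf v}_k^*\sum_jx_j\Sigma_j\,{\bf v}_l\Big)_{k,l}=\mathcal L+\frac1N\Big(\sum_jx_js_j\Big)pp^T .
\]
Here $\mathcal L$ is the graph Laplacian with edge weights $c_{kl}=p_kp_l\sum_jx_jS_{jk}S_{jl}/s_j$. By the matrix-tree theorem, this $D\times D$ matrix has determinant $N^{-1}(\sum_jx_js_j)\sum_{\mathcal T}\prod_{\{k,l\}\in\mathcal T}c_{kl}$. Since $\|{\bf v}_k\|^2=p_k$, the density of $J_N$ is
\begin{equation}\label{JN}
\frac1\pi\prod_j\frac{(p_j/s_j)^N}{p_j^2}\oint\prod_k\Big(\frac{y_k}{x_k}\Big)^{N-1}\Big(\sum_jx_js_j\Big)\sum_{\mathcal T}\prod_{\{k,l\}\in\mathcal T}(Nc_{kl})\prod_j\frac{dx_j}{2\pi i\,x_j^2}.
\end{equation}
As $N\to\infty$ we have $Nc_{kl}\to\varrho_{kl}x_kp_l+\varrho_{lk}x_lp_k$. So \eqref{JN} tends to $\frac D\pi P_\varrho(p)$ in the interior of $\mathbb S$.

The integrand of the contour integral is bounded uniformly in $p$ and $N$, because $s_j\ge S_{jk}p_k$. For $N\ge2D$,
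\[
\prod_j(p_j/s_j)^N\le\prod_j\Big(1+\frac1{2D}\sum_k\varrho_{jk}\frac{p_k}{p_j}\Big)^{-2D}.
\]
If the graph is strongly connected, follow a directed path from the smallest weight to the largest. This bounds the right side by $C(\min_jp_j)^{2D}$. Dominated convergence now shows that $P_\varrho$ is a probability density. By Fatou's lemma, the intensity of $\Pi^\varrho$ is at most $\frac D\pi P_\varrho(p)\,d^2w\,dp$.

\emph{No points are lost.} It remains to show $\lambda\ge D/\pi$. Let $n_\varrho(r)$ count the zeros of $f=f_\varrho$ in $\{|w|\le r\}$, and put $I_\varrho(r)=\int_0^rn_\varrho(s)\,ds/s$. Jensen's formula and rotation invariance give
\[
\E[I_\varrho(r)\mid t]=\E[\log|f_\varrho(r)|\mid t]-c(t),\qquad c(t)=\E[\log|f_\varrho(0)|\mid t]<\infty .
\]
Multiply $B_0$ by a complex parameter and use subharmonicity, as in Lemma \ref{simple}. This gives $\E[\log|f_\varrho(r)|\mid t]\ge\E[\log|f_0(r)|\mid t]=\E[I_0(r)\mid t]$, where the index $0$ refers to $\varrho=0$. Hence
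\[
\tfrac\pi2\lambda r^2=\E I_\varrho(r)\ge\E\big(\E[I_0(r)\mid t]-c(t)\big)_+ .
\]
For $\varrho=0$ the approximating process consists of $D$ independent spherical ensembles. These are determinantal \cite{Kri} and converge to Ginibre processes. So $n_0(s)$ has mean $Ds^2$ and variance at most $Ds^2$, and $r^{-2}I_0(r)\to D/2$ in $L^1$. Letting $r\to\infty$ gives $\lambda\ge D/\pi$.

Thus $\lambda=D/\pi$. By stationarity, the intensity of $\Pi^\varrho$ is $\frac D\pi d^2w\,\mu_\varrho(dp)$ for a probability measure $\mu_\varrho$. In the strongly connected case the upper bound found above must be an equality. This proves (iii).

\emph{Convergence of expectations.} Let $0\le\varphi\in C_c^\infty(\C)$. Put $\zeta_w=\zeta+w/\sqrt N$ and $\ell(w)=\log|\det Y(w)|^2-DN(|\zeta_w|^2-1)$. Then
\begin{equation}\label{girko}
\Pi_N(\varphi)=\frac D\pi\int\varphi\,d^2w+\frac1{4\pi}\int\ell(w)\,\Delta\varphi(w)\,d^2w .
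\end{equation}
By Proposition \ref{apriori}(e), $\ell(w)\prec1$. Since $\det Y(w)$ is a polynomial with explicit leading coefficient, $\int_{{\rm supp}\,\varphi}\E\,\ell(w)^2\,d^2w\le N^C$.

Let $F(w)$ be a smooth truncation of $\ell(w)$ at height $N^\epsilon$, multiplied by $\chi(N^{-2-\epsilon}\|Y(w)^{-1}\|_{\HS}^2)$. By Proposition \ref{apriori}(d), replacing $\ell$ by $F$ changes the expectation of \eqref{girko} by $o(1)$.

Apply Proposition \ref{loop} at the base point $\zeta_w$, to the single matrix $Y_1=Y(w)$. Thus $\theta=0$, $\alpha_1=1$, $w_1=0$, and we take $A=-N^{-1/2}$. All the $\sigma_l^{jk}$ vanish, as does $\tr\Lambda A$. We obtain
\[
\partial_w\E F(w)=\E\tr AT-D\sqrt N\,\bar\zeta_w\,\E F_\ell=O(N^{-\delta+C\epsilon}).
\]
So the real function $\E F(w)$ is constant up to $o(1)$. Therefore $\E\,\Pi_N(\varphi)\to\frac D\pi\int\varphi=\E\,\Pi^\varrho(\varphi)$.

Nonnegative variables that converge in law, and whose means converge to the mean of the limit, are uniformly integrable. Every function in $C_c(\C\times\mathbb S)$ is dominated by such a $\varphi$. Part (ii) now follows from part (i). \qed

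\appendix
\section{A priori estimates}
For a square matrix $\mathcal Y$ write
\[
\cG(\mathcal Y)=\begin{pmatrix}-i\eta&\mathcal Y\\ \mathcal Y^*&-i\eta\end{pmatrix}^{-1},\qquad H=(\mathcal Y^*\mathcal Y+\eta^2)^{-1}.
\]
The lower right block of $\cG$ is $i\eta H$. Let $M$ be the solution of
\[
-M^{-1}=\begin{pmatrix}i\eta+m&\zeta\\ \bar\zeta&i\eta+m\end{pmatrix},
\]
where $m\in i\mathbb R_+$ is the common diagonal entry of $M$. For $|\zeta|\le1-\kappa$ and $\eta\le1$ one has $c\le\Im m\le C$. We use the following known results.

\begin{theorem}\label{known}
Let $\X$ be one block, with i.i.d.\ centered entries of variance $1/N$ and with all moments of $\sqrt N\X_{xy}$ bounded. Let $|\zeta|\le1-\kappa$ and $\cG=\cG(\X-\zeta)$.
\begin{itemize}
\item[(a)] {\rm(\cite{AEK18,AEK21}; see also \cite{CES})} For $N^{-1+\xi}\le\eta\le N^{100}$ and deterministic unit vectors,
\[
\bp^*(\cG-M)\bq\prec(N\eta)^{-1/2},\qquad N^{-1}\tr(\cG-M)\prec(N\eta)^{-1}.
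\]
\item[(b)] {\rm(\cite[Theorem 2.4, Remark 2.5]{AEKN})} Outside a negligible event, $\|\X\|+\|(1-\zeta\X^*)^{-1}\|\le C$. Here the entries need not be identically distributed.
\item[(c)] {\rm(\cite[Theorem 2.1]{TV08})} For a fixed entry law and every $K$ there is $K'$ with the following property. If $\Sigma$ is deterministic and $\|\Sigma\|\le N^K$, then $\P(\|(\X+\Sigma)^{-1}\|\ge N^{K'})=O(N^{-K})$.
\end{itemize}
\end{theorem}

Integrating the second bound of (a) in $\eta$ gives, for $N^{-1+\xi}\le\eta\le1$,
\begin{equation}\label{logdet}
\log\det\big((\X-\zeta)^*(\X-\zeta)+\eta^2\big)=N(|\zeta|^2-1)+O_\prec(N\eta).
\end{equation}
For a column $g$ of $\X$, and $b,B$ independent of it, we use the standard large deviation bounds
\begin{equation}\label{lde}
g^*b\prec N^{-1/2}\|b\|,\qquad g^*Bg\prec N^{-1}\|B\|_1,
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

Part (a) remains true after sign changes in row and column $s$. Indeed, the minor without the site $s$ is still i.i.d. The Schur complement formula and the large deviation bounds, which use only independence and the variances, restore that site with error $O_\prec((N\eta)^{-1/2})$.

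Finally, let $\h=(\mathcal Y^*\mathcal Y+N^{-2})^{-1/2}$. We have $\h=\frac2\pi\int_0^\infty(\mathcal Y^*\mathcal Y+N^{-2}+s^2)^{-1}ds$, and $\eta^2H$ increases with $\eta$. Hence every vector $\psi$ satisfies
\begin{equation}\label{flat}
\psi^*\h\psi\le CN^\xi\sup_{N^{-1+\xi}\le\eta\le1}\eta\,\psi^*H\psi+C\|\psi\|^2 .
\end{equation}

Proposition \ref{apriori} follows from three lemmas.

\begin{lemma}\label{deform}
In the setting of Theorem \ref{known}, let $\Sigma$ be a deterministic $2N\times2N$ matrix with $\Im\Sigma\ge0$ and $\|\Sigma\|_1\le L$, where $L\ge1$. Put $M_\Sigma=(M^{-1}-\Sigma)^{-1}$. For $L^4N^{-1+\xi}\le\eta\le1$,
\[
\|M_\Sigma\|\le C,\qquad \Im M_\Sigma\ge cL^{-2},\qquad \bp^*\big((\cG^{-1}-\Sigma)^{-1}-M_\Sigma\big)\bq\prec L^4(N\eta)^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{coupled}
Let $\X$ have $D$ independent blocks as in Theorem \ref{known}, and let $\mathcal Y=\X-\zeta+\Lambda$. Here $\Lambda$ is deterministic with zero diagonal blocks, $\|\Lambda\|_{\HS}\prec1$ and $\|\Lambda\|\prec N^{-\delta}$. For $N^{-1+\xi}\le\eta\le1$,
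\[
\bp^*(\cG(\mathcal Y)-M)\bq\prec\varepsilon:=(N\eta)^{-1/2}+N^{-\delta}.
\]
Moreover \eqref{logdet} holds for $\mathcal Y$, with main term $DN(|\zeta|^2-1)$.
\end{lemma}

\begin{lemma}\label{lsv}
For one block with $\E\X_{xy}^2=0$, let $\mathcal Y=\X-\zeta-\Sigma$, with $\Sigma$ deterministic and $\|\Sigma\|_1\le L$, where $1\le L\le N^{1/100}$. For $0<\lambda\le1$,
\[
\P\big(\sigma_{\min}(\mathcal Y)\le\lambda/N\big)\prec L^{12}\big(\lambda^2+\lambda^{-3}L^7N^{-1/2}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{deform}]
Since $-\Im(M^{-1}-\Sigma)\ge c$, we have $\|M_\Sigma\|\le C$ and $\Im M_\Sigma\ge cM_\Sigma^*M_\Sigma\ge c'L^{-2}$. Factor $\Sigma=\Sigma_1\Sigma_2$ with $\|\Sigma_1\|_{\HS}^2=\|\Sigma_2\|_{\HS}^2=\|\Sigma\|_1$. Then
\[
(\cG^{-1}-\Sigma)^{-1}=\cG+\cG\Sigma_1(1-\Sigma_2\cG\Sigma_1)^{-1}\Sigma_2\cG,
\]
and the same identity holds for $M$. The matrix $(1-\Sigma_2M\Sigma_1)^{-1}=1+\Sigma_2M_\Sigma\Sigma_1$ has norm at most $CL$. Apply Theorem \ref{known}(a) to the singular vectors of $\Sigma$. This gives
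\[
\|\Sigma_2(\cG-M)\Sigma_1\|_{\HS}\prec L(N\eta)^{-1/2},\qquad \|\Sigma_2(\cG-M)\bq\|+\|\bp^*(\cG-M)\Sigma_1\|\prec L^{1/2}(N\eta)^{-1/2}.
\]
Comparing the two identities proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coupled}]
We use induction on $D$. Fix a block $j$. Let $\cG_j$ be its own resolvent, and let $\cG'$ be the resolvent of the matrix with that block removed. Let $\mathbf\Lambda$ be the part of the Hermitized coupling that joins the two. The $j$th block row of $\cG(\mathcal Y)$ is
\[
(\cG_j^{-1}-\Sigma)^{-1}\,\big(1,\ -\mathbf\Lambda\cG'\big),\qquad \Sigma=\mathbf\Lambda\cG'\mathbf\Lambda^* .
\]
Here $\Im\Sigma\ge0$, and $\cG'$ is independent of block $j$. The induction hypothesis and \eqref{flat} give $\|\Sigma\|_1\le\tr\mathbf\Lambda|\cG'|\mathbf\Lambda^*\prec1$. Writing $\cG'=M+(\cG'-M)$, and bounding the second part in Hilbert--Schmidt norm, also gives $\|\Sigma\|+\|\mathbf\Lambda\cG'\bq\|\prec\varepsilon$. Lemma \ref{deform} now proves the first claim for this block row, and $j$ was arbitrary.

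The determinant of the Hermitization is the product of those of the two parts and $\det(1-K)$, where $K=\Sigma_2\cG_j\Sigma_1$. Here $\|K\|\prec\varepsilon$ and $|\tr K|+\|K\|_{\HS}\prec1$. So $\log|\det(1-K)|\prec1$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lsv}]
Take $\eta=L^{12}N^{-1+\xi}$. By Lemma \ref{deform}, outside a negligible event the entries of $\cG=\cG(\mathcal Y)$ are bounded and $\Im\cG_{xx}\ge cL^{-2}$.

Suppose $\sigma_{\min}\le\lambda/N$, and let $u$ be the corresponding left singular vector. Then $|u_x|^2\le2\eta\Im\cG_{xx}\le C\eta$. So at least $c/\eta$ indices satisfy $|u_x|^2\ge1/2N$.

Let $\nu^x$ be a unit vector annihilated by all rows except row $x$, chosen as a function of those rows. Since $u^*\mathcal Y\nu^x=\bar u_x(\mathcal Y\nu^x)_x$, each of these indices has $\sqrt N|(\mathcal Y\nu^x)_x|\le2\lambda$.

Let $H^{(x)}$ be $H$ with row $x$ of $\mathcal Y$ deleted. The Sherman--Morrison formula gives
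\[
|\nu^x_y|^2\le\eta^2H^{(x)}_{yy}=\eta^2H_{yy}+\eta\,\frac{|(H\mathcal Y^*)_{yx}|^2}{\Im\cG_{xx}}\le CL^2\eta .
\]
Given the other rows, $\sqrt N(\mathcal Y\nu^x)_x$ is a constant plus a sum of independent terms. This sum has the covariance of a standard complex Gaussian. Apply Lindeberg replacement to a bump function of width $\lambda$. It bounds the probability of $\sqrt N|(\mathcal Y\nu^x)_x|\le2\lambda$ by $C\lambda^2+C\lambda^{-3}\|\nu^x\|_\infty$. Markov's inequality for the number of such $x$ costs a factor $CN\eta$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Condition on $\Gamma^{\rm o}$ and absorb $\Gamma^{\rm d}$ into the diagonal blocks. After rescaling by a factor $1+O(N^{-1})$, each $Y_l$ is as in Lemma \ref{coupled}. That lemma and \eqref{flat}, applied to $Y_l$ and $Y_l^*$, give (a).

\emph{Part (b).} The norm bounds are Theorem \ref{known}(b). Let $g=\X e_x$, and let $\cO^0,\cN^0$ be $\cO,\cN$ with this column set to zero. Theorem \ref{known}(b) for the minor gives $\|\cO^0\|\le C$. The resolvent identity gives
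\begin{equation}\label{column}
e_x^*\cN=\cO_{xx}\,g^*\cO^0 .
\end{equation}
With \eqref{lde}, this proves $e_x^*\cN\bp\prec N^{-1/2}$.

For the last bound of (b), normalize $\|A\|_{\HS}=1$ and put $\psi^*=g^*\cO^0A$. Then $\|\psi\|^2\prec N^{-1}$. By \eqref{flat} it suffices to show $\eta\,\psi^*H\psi\prec N^{-1}$ for $N^{-1+\xi}\le\eta\le1$, where $H=(Y_l^*Y_l+\eta^2)^{-1}$.

Let $Y'$ be $Y_l$ without column $x$, and let $H'=(Y'^*Y'+\eta^2)^{-1}$, extended by zero. The Schur complement formula reads
\[
H=H'+H_{xx}\,\omega\omega^*,\qquad \omega=He_x/H_{xx}=\omega_0-H'Y'^*g,
\]
where $H'$, $Y'$ and $\omega_0$ are independent of $g$. In particular $H'\le H$. So \eqref{lde} and Lemma \ref{coupled} give
\[
\eta\,\psi^*H'\psi\prec\frac\eta N\tr AHA^*\prec\frac1N,\qquad \|AH'Y'^*g\|^2\prec\frac1N\tr AHA^*\prec1 .
\]
Lemma \ref{coupled} also gives $c\le\eta H_{xx}\le C$ and $\|A\omega\|\prec1$. Hence $\|A\omega_0\|\prec1$.

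Since $H'^{1/2}\le H^{1/2}\le\h_l$, part (a) gives
\[
\|AH'Y'^*\|_1\le\|AH'^{1/4}\|_{\HS}\,\|H'^{1/4}\|_{\HS}\prec\sqrt N .
\]
By \eqref{lde},
\[
\psi^*\omega=g^*\cO^0A\omega_0-g^*\cO^0AH'Y'^*g\prec N^{-1/2}.
\]
This proves (b).

The proofs of (a) and (b) apply unchanged after the stated sign changes. Multiplying $\X_{xy}$ by a number in $[-1,1]$ changes $Y_l$ by $O_\prec(N^{-1/2})e_xe_y^*$. For $\eta\ge1/N$ we have $|\cG(Y_l)|\le\diag(\tilde\h_l,\h_l)$. A resolvent expansion and \eqref{flat} therefore preserve the bounds on $\h_l$ and $\tilde\h_l$ for all the vectors involved. Each vector $A^*\cN^*e_{x'}$ changes by $O_\prec(N^{-1/2})A^*\cO^*e_x$, which obeys the same bounds.

\emph{Part (c).} By \eqref{column}, $\cN_{xx}=g^*\cO^0e_x+O_\prec(N^{-1})$, and the first term is centered. Thus $\E\tr E_j\cN\prec1$. Also
\[
\tr(\cN-\cN^0)=\cO_{xx}\,g^*(\cO^0)^2e_x\prec N^{-1/2}.
\]
The Efron--Stein inequality over the columns bounds the variance.

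\emph{Part (d).} By (a), $\tau_l\prec1+(N\sigma_{\min}(Y_l))^{-2}$. The statement for $Y_l=Y$ is then Lemma \ref{lsv} with $\Sigma=0$, applied to each block.

For the general statement we use induction on $D$. Let $R'$ be the inverse of $Y_l$ with block $j$ removed. Let $\Lambda',\Lambda''$ be the two couplings between block $j$ and the rest. Then
\begin{equation}\label{schur}
E_jR_l=\mathcal Y^{-1}\,\big(1,\ -\Lambda'R'\big),\qquad \mathcal Y=(Y_l)_{jj}-\Lambda'R'\Lambda'' .
\end{equation}
Let $L=N^{\epsilon'}$ with $\epsilon'$ small. By induction and (a), with probability at least $1-N^{-c}$ we have
\[
\|\Lambda'R'\Lambda''\|_1\le L,\qquad \|\Lambda'R'\|_{\HS}^2\le NL^2 .
\]
Condition on the other blocks and apply Lemma \ref{lsv} with $\lambda=L^{-7}$. With probability at least $1-N^{-c}$, it gives $\sigma_{\min}(\mathcal Y)\ge L^{-7}/N$.

On this event use Lemma \ref{deform} at $\eta=L^{12}N^{-1+\xi}$. For $b$ independent of block $j$,
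\[
\|\mathcal Y^{-1}b\|^2\le(1+\eta^2\sigma_{\min}^{-2})\,b^*(\mathcal Y\mathcal Y^*+\eta^2)^{-1}b\prec NL^{26}\|b\|^2 .
\]
Summing over the columns in \eqref{schur} gives $\tau_l\prec L^{28}$. This proves (d).

\emph{Part (e).} The same induction, with Theorem \ref{known}(c), shows that for every $K$ there is $K'$ with $\P(\sigma_{\min}(Y+\Lambda)\le N^{-K'})=O(N^{-K})$. Outside this event, the singular values $\sigma_a$ of $Y+\Lambda$ satisfy
\[
0\le\sum_a\log\Big(1+\frac{\eta^2}{\sigma_a^2}\Big)\le C\log N\sum_a\frac{\eta^2}{\sigma_a^2+\eta^2}\prec N\eta .
\]
Combine this with Lemma \ref{coupled} at $\eta=N^{-1+\xi}$.
\end{proof}

\end{document}
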